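\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Exact limit on charging a quantum battery with a Markovian three-stroke heat engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest energy that a three-stroke heat engine can deposit in a two-level quantum battery when its working substance may be coupled to a hot and a cold Markovian bath in any time-dependent way. The answer is an explicit recursion, valid for every finite spectrum and every pair of temperatures. The same recursion gives the smallest and largest population that the two baths can produce in any set of levels. For the equally spaced qutrit, the optimum always exceeds the charge delivered by the sequential out-and-out engine of Saha \emph{et al.} It tends to full charge as the cold bath is cooled, whereas that engine stays below two thirds. For a ladder of $d$ levels with spacing $\omega$, the least probability of leaving the battery empty is $\exp[-\beta_C\omega d^2/2+O(d)]$ for any fixed temperature difference, however small. The best time-independent couplings give only $\exp[-(\beta_C-\beta_H)\omega d^2/4+O(d)]$. Switching the couplings also exceeds the known limit on the population inversion of autonomous $d$-level machines, by a factor exponential in $d$.
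\end{abstract}
\maketitle

\section{Introduction}

A heat engine turns a temperature difference into stored energy. In the quantum regime its working substance can be as small as the three-level maser of Scovil and Schulz-DuBois~\cite{SSD}, and the store can be a single qubit. It is natural to ask how fully a given working substance can charge such a battery.

Saha, Bhattacharyya, Sen, and Sen~\cite{Saha} compared four engines built on an equally spaced qutrit. In their ``out-and-out'' engines a bath drives every transition, and in their ``fragmented'' engines it drives only one. The strokes are applied either in sequence or simultaneously. The best of the four was the sequential out-and-out engine, which thermalizes the qutrit with the hot bath before coupling it to the battery. It can run at unit efficiency, but it never fills more than two thirds of the battery.

Optima over whole classes of machines are known in other settings. Three-stroke engines with a two-level working substance have been optimized over thermal operations~\cite{LMH,BD}, and Ref.~\cite{BD} raises the question of how the optimum depends on the dimension. The smallest thermal environment that can raise the ergotropy of a qubit was identified in Ref.~\cite{Singh}. For time-independent couplings, stationary population ratios are bounded by the heat exchanged along paths of transitions~\cite{MN}. Silva \emph{et al.}~\cite{Silva} found the best autonomous $d$-level cycle when the energy of each bath-driven transition is bounded.

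Less is known when the couplings can be switched. With a single bath, Lostaglio and Korzekwa~\cite{LK} characterized the reachable populations under Markovian thermal processes, and the extremal populations of sets of levels under thermal operations are studied in Ref.~\cite{Meroi}. Thermal operations at two temperatures define the resource engines of Refs.~\cite{WPK,CB}. For finite temperatures, Ref.~\cite{WPK} solves the qubit and gives inner and outer bounds in higher dimension.

In this article, we solve the Markovian two-bath problem for the population of any set of levels, in any dimension. We allow every covariant Markovian coupling to the two baths, with any time dependence, followed by any energy-conserving interaction with the battery. This replaces the ranking of four designs in Ref.~\cite{Saha} by an exact optimum. The optimum also lies beyond the autonomous limit of Ref.~\cite{Silva}, although the energy levels stay fixed and no field drives the transitions.

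Some ingredients have precedents. Two-level thermalizations are the elementary steps in Ref.~\cite{LK}, and auxiliary levels serve as a memory in Ref.~\cite{Recall}. A level-by-level construction gives the inner bound of Ref.~\cite{WPK}. Our rule for ordering the levels resembles the construction of Gittins indices~\cite{Tsi}. To our knowledge, the recursion below and the proof that no protocol improves on it are new.

Section~\ref{tools} specifies the model. Section~\ref{seq} derives the optimal sequential engine and evaluates it for qutrits and ladders. Section~\ref{sim} treats engines whose couplings act simultaneously. We compare the engines in Sec.~\ref{comp} and conclude in Sec.~\ref{con}.

\section{Underlying tools}
\label{tools}

We set $\hbar=k_B=1$. The working substance $S$ has the Hamiltonian $H_S=\sum_{j=0}^{d-1}E_j\ket j\bra j$, with $d\ge2$ and degeneracies allowed. The battery $B$ has $H_B=\omega\ket1\bra1$, with $\omega>0$. The baths have inverse temperatures $0<\beta_H<\beta_C$, and $\gamma^X$ is the Gibbs state of $S$ for the bath $X=H,C$. We write
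\begin{equation}
a=e^{-\beta_H\omega},\qquad b=e^{-\beta_C\omega},\qquad \theta=\beta_C-\beta_H .
\end{equation}

In contact with the baths, $S$ evolves according to
\begin{equation}
\frac{d\rho}{dt}=-i[H_S,\rho]+\mathcal L_H(\rho)+\mathcal L_C(\rho).
\label{gksl}
\end{equation}
Each $\mathcal L_X$ is a Gorini--Kossakowski--Sudarshan--Lindblad generator, piecewise constant in time. We require only that
\begin{itemize}
\item $\mathcal L_X$ commutes with $[H_S,\cdot\,]$, and
\item $\mathcal L_X(\gamma^X)=0$.
\end{itemize}
We call such an evolution a \emph{schedule}. All weak-coupling generators of Davies form~\cite{Davies} qualify, whichever transitions they address. By the first condition, a state that commutes with $H_S$ continues to do so. As in Ref.~\cite{Saha}, no energy cost is assigned to switching a weak coupling.

The simplest schedule couples one pair of levels $i,j$ to one bath $X$. After a long time their populations satisfy $p_j/p_i=\gamma_j^X/\gamma_i^X$, with $p_i+p_j$ and all other populations unchanged. We call this map a \emph{pair thermalization}.

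The battery starts in $\ket0$. If $\varepsilon$ is the probability that it is still empty at the end of the cycle, the energy it receives and the percentage of charge gained (PCG) are
\begin{equation}
W=\omega(1-\varepsilon),\qquad C=(1-\varepsilon)\times100\% .
\end{equation}
Let $Q_H$ be the net heat drawn from the hot bath in a cycle, and $Q_C=Q_H-W$ the net heat given to the cold bath. Following Ref.~\cite{Saha}, we count net heat drawn from the cold bath as an input, so that the efficiency is
\begin{equation}
\eta=\frac{W}{Q_H+\max(0,-Q_C)} .
\end{equation}
Thus $\eta=1$ whenever $Q_C\le0$. This does not contradict Carnot's bound, since the battery takes up entropy.

\section{Sequential engines}
\label{seq}

A sequential engine runs through three strokes.
\begin{enumerate}
\item \textbf{Heat stroke:} $S$ starts in $\gamma^C$ and undergoes an arbitrary schedule, which may involve both baths.
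\item \textbf{Work stroke:} $S$ and $B$ undergo an arbitrary unitary that commutes with $H_S+H_B$.
\item \textbf{Cold stroke:} the cold bath returns $S$ to $\gamma^C$.
\end{enumerate}
The sequential out-and-out engine is the case in which the heat stroke prepares $\gamma^H$.

The work stroke is easy to optimize. Let $n_E$ be the multiplicity of the energy $E$ in $H_S$. Choose a set $\A_\omega$ containing $\max(0,n_E-n_{E-\omega})$ levels of each energy $E$. In the eigenspace of $H_S+H_B$ with energy $E$, the states with a charged battery span $n_{E-\omega}$ dimensions. A unitary can place in them at most the sum of the $n_{E-\omega}$ largest eigenvalues of that block of $\rho\otimes\ket0\bra0$. Hence, in a suitably ordered common eigenbasis of $\rho$ and $H_S$,
\begin{equation}
\varepsilon\ge\sum_{j\in\A_\omega}\bra j\rho\ket j .
\label{work}
\end{equation}
Conversely, in any energy eigenbasis, each level $j\notin\A_\omega$ can be assigned its own partner $j'$ with $E_{j'}=E_j-\omega$. The swaps $\ket{j,0}\leftrightarrow\ket{j',1}$ then give equality in Eq.~\eqref{work}. It remains to find how far the baths can empty a given set of levels.

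\subsection{The optimal charge}
\label{opt}

Give the label $0$ to a level of \emph{highest} energy, and put
\begin{equation}
a_j=e^{-\beta_H(E_0-E_j)},\qquad b_j=e^{-\beta_C(E_0-E_j)} .
\end{equation}
Then $0<b_j\le a_j\le1$, $\gamma_j^H\propto1/a_j$, and $\gamma_j^C\propto1/b_j$. Define
\begin{equation}
\tau=\min_{j\ne0}\frac{1+b_j}{1+a_j},\qquad
(x_j,y_j)=
\begin{cases}
(a_j,\,b_j)&\text{if } b_j\le\tau a_j \quad(\text{a \emph{deep} level}),\\
(b_j/\tau,\,\tau a_j)&\text{if } b_j>\tau a_j \quad(\text{a \emph{shallow} level}),
\end{cases}
\label{xy}
\end{equation}
for $j\neq0$. Give the label $1$ to a level that attains the minimum. It is deep, because $(1+b_1)/(1+a_1)\ge b_1/a_1$.

Now set $u_0=v_0=1$ and proceed for $k=1,\dots,d-1$. If $k\ge2$, give the label $k$ to an unlabelled level $j$ that minimizes
\begin{equation}
\frac{v_{k-1}+y_j}{u_{k-1}+x_j},
\label{index}
\end{equation}
breaking ties arbitrarily. Then put
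\begin{equation}
z_k^+=\frac{v_{k-1}}{y_k},\qquad z_k^-=\frac{u_{k-1}}{x_k},\qquad
u_k=\frac{u_{k-1}}{1+z_k^+},\qquad v_k=\frac{v_{k-1}}{1+z_k^-}.
\label{rec}
\end{equation}
This takes $O(d^2)$ arithmetic operations.

For a set of levels $\A$, choose $z_k=z_k^-$ if $k\in\A$ and $z_k=z_k^+$ otherwise. With $N_0=1$, define
\begin{equation}
N_k=\prod_{l=1}^k(1+z_l),\qquad
\pi_0=\frac1{N_{d-1}},\qquad \pi_k=\frac{z_kN_{k-1}}{N_{d-1}},\qquad
m(\A)=\sum_{k\in\A}\pi_k .
\label{m}
\end{equation}
In the probability distribution $\pi$, level $k$ holds $z_k$ times the total population of the levels labelled before it.

\begin{theorem}
\label{main}
Let $H_S$, $\beta_H<\beta_C$, and $\A$ be arbitrary. Every schedule that starts from $\gamma^C$ satisfies, at all times and in every energy eigenbasis,
\begin{equation}
\sum_{j\in\A}\bra j\rho(t)\ket j\ge m(\A).
\label{bound}
\end{equation}
Finite sequences of pair thermalizations come arbitrarily close to equality. Consequently, the supremum of the energy delivered by sequential engines is
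\begin{equation}
W^*=\omega\,[1-m(\A_\omega)] .
\label{Wstar}
\end{equation}
\end{theorem}

Applied to the complement $\A^c$, the theorem shows that the supremum of the population of $\A$ is $1-m(\A^c)$. For example, it also gives the exact limit on cooling $S$ into its ground state.

Equation~\eqref{Wstar} follows from the first two statements and the optimization of the work stroke. We prove those statements in the next two subsections.

\subsection{A fragmented engine that approaches the optimum}
\label{attain}

Let $\mathcal G$ be the closure of the set of finite products of pair thermalizations, regarded as matrices acting on populations. It is closed under multiplication.

We claim the following for every $k$ and every choice of $z_l\in\{z_l^+,z_l^-\}$, $l\le k$. The set $\mathcal G$ contains the map that redistributes the total population of the levels $0,\dots,k$ in the proportions
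\begin{equation}
1:z_1:z_2N_1:\dots:z_kN_{k-1}
\label{prop}
\end{equation}
and leaves the other levels alone. For $k=d-1$ this map prepares $\pi$, which proves attainability.

The claim is trivial for $k=0$. Suppose that it holds for $k-1$. Take one of the redistributions on $0,\dots,k-1$, and let $f$ be the fraction that it assigns to a level $i$. Alternate it with a pair thermalization of $i$ and $k$ that imposes $p_k/p_i=r$. Normalize the total population of $0,\dots,k$ to one. Each round then acts as
\begin{equation}
p_k\mapsto\frac{r}{1+r}\,[\,p_k+f(1-p_k)\,].
\end{equation}
This is a contraction, and its fixed point satisfies $p_k/(1-p_k)=rf$. We choose the partner $i$, the bath, and the redistribution as follows.
\begin{center}
\begin{tabular}{ccccccc}
\hline\hline
level $k$&\ $i$\ &bath&$r$&redistribution&$f$&$rf$\\ \hline
deep&0&cold&$1/b_k$&all $z^-$&$v_{k-1}$&$z_k^+$\\
deep&0&hot&$1/a_k$&all $z^+$&$u_{k-1}$&$z_k^-$\\
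shallow&1&hot&$a_1/a_k$&\ $z_1^+$, all others $z^-$\ &$v_{k-1}/(\tau a_1)$&$z_k^+$\\
shallow&1&cold&$b_1/b_k$&\ $z_1^-$, all others $z^+$\ &$\tau u_{k-1}/b_1$&$z_k^-$\\
\hline\hline
\end{tabular}
\end{center}
In the first two rows, $f=1/N_{k-1}$ is read off from Eq.~\eqref{rec}. In the last two rows, $k\ge2$ and $f=z_1/N_{k-1}$. There we have used $z_1^+=1/b_1$, $z_1^-=1/a_1$, and $\tau=(1+b_1)/(1+a_1)$.

Either value of $z_k$ can therefore be imposed. A final redistribution on $0,\dots,k-1$ imposes any desired $z_1,\dots,z_{k-1}$, which completes the induction.

The mechanism is recursive. The first $k$ levels act as a pump that fills or empties the next level, and the enlarged set is then used as a stronger pump.

\subsection{No schedule does better}
\label{converse}

For a set $\A$ and a level $k$, let
\begin{equation}
\partial_km=m(\A\cup\{k\})-m(\A\setminus\{k\}).
\end{equation}
The ordering rule~\eqref{index} is chosen to produce the following property, which is proved in Appendix~\ref{A1}.

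\begin{lemma}
\label{sep}
For every $\A$ and each bath $X$, there is a number $\xi_X$ such that
\begin{equation}
\partial_im\le\xi_X\gamma_i^X\quad(i\in\A),\qquad
\partial_jm\ge\xi_X\gamma_j^X\quad(j\notin\A).
\end{equation}
\end{lemma}

We first check Eq.~\eqref{bound} at $t=0$. List the levels as $j_1,\dots,j_d$, with those of $\A$ first. Let $\A_l$ contain the first $l$ of them, and put $\mu_l=m(\A_l)-m(\A_{l-1})$. Lemma~\ref{sep}, applied to $\A_l$, gives
\begin{equation}
\mu_l/\gamma^C_{j_l}\le\mu_{l+1}/\gamma^C_{j_{l+1}} .
\end{equation}
Both $\mu_l$ and $\gamma^C_{j_l}$ sum to one. Each initial partial sum of the former is therefore at most that of the latter. In particular, $m(\A)\le\sum_{j\in\A}\gamma_j^C$.

Next let $\Pi_\A=\sum_{j\in\A}\ket j\bra j$, and define
\begin{equation}
g(t)=\min_{\A,\,U}\Big\{\Tr\big[U\Pi_\A U^\dagger\rho(t)\big]-m(\A)\Big\},
\end{equation}
where $U$ runs over the unitaries that commute with $H_S$. We have shown that $g(0)\ge0$, and we must show that $g(t)\ge0$.

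The function $g$ is continuous. On each interval where the generators are constant, it is the minimum of a smooth family of functions over a compact set. Its right derivative therefore exists and equals the least time derivative among the minimizers~\cite{Danskin}. It suffices to show that this derivative is nonnegative at every minimizer.

Fix a minimizer and write $\Pi=U\Pi_\A U^\dagger$. Stationarity with respect to $U$ gives $\Tr(K[\Pi,\rho])=0$ for every Hermitian $K$ that commutes with $H_S$. The choice $K=i[\Pi,\rho]$ shows that $[\Pi,\rho]=0$. Without changing $\Pi$, we may thus choose the energy eigenbasis so that $\Pi=\Pi_\A$ and $\rho=\sum_kp_k\ket k\bra k$.

Adding a level to $\A$, or removing one, cannot lower the minimum. Hence $p_j\ge\partial_jm$ for $j\notin\A$, and $p_i\le\partial_im$ for $i\in\A$. By Lemma~\ref{sep},
\begin{equation}
p_i-\xi_X\gamma_i^X\le0\quad(i\in\A),\qquad
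p_j-\xi_X\gamma_j^X\ge0\quad(j\notin\A).
\label{signs}
\end{equation}
Since $\mathcal L_X(\gamma^X)=0$, we can write
\begin{equation}
\Tr[\Pi\,\mathcal L_X(\rho)]=\sum_k(p_k-\xi_X\gamma_k^X)\,\Tr\big[\Pi\,\mathcal L_X(\ket k\bra k)\big].
\label{flux}
\end{equation}
The last factor is the initial rate of change of a probability that starts at one if $k\in\A$, and at zero otherwise. It is therefore nonpositive for $k\in\A$ and nonnegative for $k\notin\A$. Every term of Eq.~\eqref{flux} is thus nonnegative. The commutator in Eq.~\eqref{gksl} vanishes, so $g$ is nondecreasing. This proves Theorem~\ref{main}. \hfill$\square$

\subsection{The qutrit engine}

Take the levels $0,\omega,2\omega$ of Ref.~\cite{Saha}, whose parameter $A$ equals $2\omega$. The set $\A_\omega$ consists of the ground level. The best engine of that work, labelled $1O$, has
\begin{equation}
\varepsilon^{1O}=\frac1{1+a+a^2}>\frac13 .
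\end{equation}

Both lower levels are deep. Indeed $(1+b)/(1+a)\ge b/a$, and $a(1+b^2)-b(1+a^2)=(a-b)(1-ab)>0$, so that $\tau\ge b/a$. For either order of the two labels, Eq.~\eqref{m} gives the top, middle, and ground levels the proportions $1:b^{-1}:a^{-2}$. The optimum over all schedules is therefore
\begin{equation}
\varepsilon_3=\frac1{1+a^2/b+a^2}.
\label{qutrit}
\end{equation}
Since $a>b$, it is always smaller than $\varepsilon^{1O}$. It tends to zero as $\beta_C\to\infty$ at fixed $\beta_H$.

The optimal populations are the steady state of a three-level maser~\cite{SSD} with the hot bath on the ground--top transition and the cold bath on the middle--top transition. That arrangement is classical; Theorem~\ref{main} adds that no schedule improves on it. The fragmented engines of Ref.~\cite{Saha} place the cold bath on the ground--middle transition instead.

The gain need not cost efficiency. Prepare $\gamma^H$ first, and then switch on the maser couplings until the ground population has fallen by $\nu$, where $0<\nu<\varepsilon^{1O}-\varepsilon_3$. During this step the ground level is connected only to the top level, through the hot bath. Hence $Q_H$ rises by $2\omega\nu$, while $W$ rises by $\omega\nu$. It follows that
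\begin{equation}
Q_C=Q_C^{1O}+\omega\nu,\qquad
Q_C^{1O}=\omega\left[\frac{a^2}{1+a+a^2}-\frac{b+2b^2}{1+b+b^2}\right].
\end{equation}
Whenever $Q_C^{1O}<0$, any extra energy below $\min\{|Q_C^{1O}|,\,\omega(\varepsilon^{1O}-\varepsilon_3)\}$ is thus delivered with $\eta=1$.

For example, take $\omega=25\delta$, $T_C=20\delta$, and $T_H=40\delta$, where $\delta$ is the energy unit of Ref.~\cite{Saha}. Then $a=e^{-5/8}$ and $b=a^2$, so that $Q_C^{1O}\approx-0.172\,\omega$ and $\varepsilon^{1O}-\varepsilon_3\approx0.112$. The PCG rises from $45.1\%$ to $56.3\%$ at unit efficiency. In particular, the battery ends with a population inversion instead of a passive state.

\subsection{Ladder engines}
\label{ladder}

Let $S$ have the levels $0,\omega,\dots,(d-1)\omega$, and let $\varepsilon_d$ be the optimum given by Theorem~\ref{main}. Again $\A_\omega$ consists of the ground level. Define $\bar u_0=\bar v_0=1$ and
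\begin{equation}
\bar u_k=\frac{\bar u_{k-1}}{1+\bar v_{k-1}b^{-k}},\qquad
\bar v_k=\frac{\bar v_{k-1}}{1+\bar u_{k-1}a^{-k}} .
\label{ladrec}
\end{equation}

\begin{theorem}
\label{lad}
For all $0<b<a<1$,
\begin{equation}
\frac1{\varepsilon_d}\ge1+\frac{a^{d-1}}{\bar u_{d-2}},
\label{ladexact}
\end{equation}
with equality for every $d$ if $(1+a)(1+b)\le2$. For any fixed $\omega$ and $\beta_H<\beta_C$, as $d\to\infty$,
\begin{equation}
\ln\frac1{\varepsilon_d}=\frac12\,\beta_C\,\omega\,d^2+O(d).
\label{asym}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A2}. The hot temperature enters only the $O(d)$ term. This recalls the finding that, with suitable auxiliary machines, heat-driven and work-driven refrigerators share the same cooling limit~\cite{Clivaz}. Here no system other than $S$ takes part in the heat stroke.

\section{Simultaneous engines}
\label{sim}

We now consider two ways of letting the couplings act together. In the first, both baths act on $S$ without any switching. In the second, the battery also stays attached while the baths act.

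\subsection{Engines with time-independent bath couplings}
\label{stat}

Suppose that the heat stroke prepares the steady state of a fixed, connected network of transitions. Each transition satisfies detailed balance with the bath that drives it. We recall the path bound for such networks~\cite{MN,Silva}, with a short proof.

In the steady state, no net current enters a proper subset of the levels. Some transition from a level $i$ inside it to a level $j$ outside it must therefore have $p_j/p_i\le e^{-\beta_X(E_j-E_i)}$. Starting from a single level $i$ and adding one level at a time, we obtain, for every $j$,
\begin{equation}
\frac{p_j}{p_i}\le e^{-\beta_H(E_j-E_i)+\theta L}.
\label{path}
\end{equation}
Here $L$ is the sum of the downward energy steps along some self-avoiding path from $i$ to $j$.

For the ladder, call the level of energy $n\omega$ rung $n$, and start the path at rung $0$. Its maximal descending stretches have distinct endpoints among the rungs $1,\dots,d-1$. If there are $\ell$ stretches, then $L/\omega$ is at most the sum of the $\ell$ highest of these rungs minus the sum of the $\ell$ lowest. Thus
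\begin{equation}
L/\omega\le\ell(d-1-\ell)\le M:=\lfloor(d-1)^2/4\rfloor .
\end{equation}

To reach this value, put $\ell=\lfloor(d-1)/2\rfloor$ and $h=d-1-\ell$. Use the chain of rungs
\[
0,\ \ell+h,\ \ell,\ \ell-1+h,\ \ell-1,\ \dots,\ 1+h,\ 1,
\]
with hot and cold links alternating, beginning with a hot one. Attach any unused rung by one hot link. The network is a tree, so each link is in equilibrium and $p_1/p_0=a(a/b)^M$. Summing Eq.~\eqref{path} over the rungs, we find that the best time-independent engine satisfies
\begin{equation}
1+a\Big(\frac ab\Big)^{M}\le\frac1{\varepsilon_d^{\rm st}}\le1+\frac a{1-a}\Big(\frac ab\Big)^{M}.
\label{st}
\end{equation}

\subsection{Engines with the battery attached}
\label{attached}

Now allow any schedule for the joint system $SB$, defined as in Sec.~\ref{tools} with $H_S+H_B$ in place of $H_S$. The initial state is $\gamma^C\otimes\ket0\bra0$. This class includes bath generators acting on $S$ together with any energy-conserving interaction with $B$. It also includes any number of work strokes.

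\begin{theorem}
\label{joint}
Every such engine satisfies
\begin{equation}
\frac1\varepsilon\le d\prod_{j=0}^{d-1}\Big(1+\frac1{b_j}\Big).
\end{equation}
\end{theorem}

\begin{proof}
For $J\subseteq\{0,\dots,d-1\}$, let $\Lambda_J=I-\sum_{j\in J}\ket{j,1}\bra{j,1}$. Define
\begin{equation}
G(t)=\min_{J,\,U}\ \Tr\big[U\Lambda_JU^\dagger\rho_{SB}(t)\big]\prod_{j\in J}\Big(1+\frac1{b_j}\Big),
\end{equation}
where $U$ commutes with $H_S+H_B$. The lowest eigenspace of $H_S+H_B$ lies in the range of every $U\Lambda_JU^\dagger$, so $G(0)\ge1/d$.

As in Sec.~\ref{converse}, at a minimizer we may take the state and the projector to be diagonal in a common energy eigenbasis. Let $p$ be the population in the range of the projector. Removing $j$ from $J$ cannot lower the minimum, so the corresponding excluded level has population at least $p/b_j$.

Multiply the population of each joint level of energy $E$ by $e^{-\beta_X(E_0+\omega-E)}$. The result is at most $p$ for the included levels, and at least $p$ for the excluded ones, for both baths. This is the sign condition~\eqref{signs}. By Eq.~\eqref{flux}, $G$ is nondecreasing. The choice $J=\{0,\dots,d-1\}$, $U=I$ now gives the claim.
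\end{proof}

For the ladder, Theorem~\ref{joint} gives
\begin{equation}
\ln\frac1\varepsilon\le\frac12\,\beta_C\,\omega\,d(d-1)+d\ln2+\ln d .
\label{upper}
\end{equation}
By Eq.~\eqref{asym}, keeping the battery attached cannot improve the leading exponent of the sequential engine.

\section{Comparison between the engines}
\label{comp}

For a ladder of $d$ levels, the results are as follows.
\begin{center}
\begin{tabular}{lc}
\hline\hline
Engine&best value of $\ln(1/\varepsilon)$\\ \hline
sequential out-and-out&$\ln[(1-a^d)/(1-a)]$\\
time-independent bath couplings\qquad&$(\beta_C-\beta_H)\,\omega\lfloor(d-1)^2/4\rfloor+O(1)$\\
sequential, arbitrary schedule&$\beta_C\,\omega d^2/2+O(d)$\\
battery attached, arbitrary schedule&$\beta_C\,\omega d^2/2+O(d)$\\
\hline\hline
\end{tabular}
\end{center}
The out-and-out engine stays a finite distance from full charge, however many levels it has. Relative to the best time-independent couplings, switching multiplies the leading exponent by $2/\eta_{\rm Carnot}$, where $\eta_{\rm Carnot}=1-\beta_H/\beta_C$. Switching gives no advantage for $d=3$, but it does for $d=4$. There, as $b\to0$, Eq.~\eqref{ladexact} gives $\varepsilon_4=O(b^3)$, whereas $\varepsilon_4^{\rm st}$ is of order $b^2$.

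We can also compare the engines in the setting of Silva \emph{et al.}~\cite{Silva}. There the spectrum is free, but each bath-driven transition has energy at most $\Delta>\omega$. The quantity to be maximized is the population ratio $p_e/p_g$ of two levels with $E_e-E_g=\omega$. A battery acquires this ratio when it is repeatedly swapped with the refreshed pair.

Take $d$ odd. A self-avoiding path from $g$ to $e$ has at most $(d-1)/2$ upward steps or at most $(d-3)/2$ downward steps. In both cases $L\le(d-1)\Delta/2-\omega$. Equation~\eqref{path} then reproduces the autonomous limit,
\begin{equation}
\frac{p_e}{p_g}\le\mathcal R^{\rm st}:=e^{\theta(d-1)\Delta/2-\beta_C\omega}.
\end{equation}

Now take one level at $\Delta$, one at $\omega$, and $d-2$ at zero, so that no gap exceeds $\Delta$. The first two rows of the construction in Sec.~\ref{attain} work for any order of the lower levels, if Eq.~\eqref{rec} is run with $(x_k,y_k)=(a_k,b_k)$. Label the zero-energy levels $1,\dots,d-2$, and take $g=d-2$ and $e=d-1$.

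For $k\le d-2$ the pairs $(x_k,y_k)$ coincide. By Eq.~\eqref{cons} of Appendix~\ref{A1}, the ratio~\eqref{index} then has the same value at each of these steps. Equation~\eqref{ident} gives
\begin{equation}
\frac{v_k}{u_k}=\kappa^k,\qquad \kappa=\frac{1+e^{\beta_C\Delta}}{1+e^{\beta_H\Delta}} .
\end{equation}
Choosing $z_g^-$ and $z_e^+$ in Eq.~\eqref{prop}, we obtain
\begin{equation}
\frac{p_e}{p_g}=\frac{z_e^+(1+z_g^-)}{z_g^-}
=\kappa^{d-3}\,e^{\theta\Delta-\beta_C\omega}
=\mathcal R^{\rm st}\left[\frac{\cosh(\beta_C\Delta/2)}{\cosh(\beta_H\Delta/2)}\right]^{d-3}.
\end{equation}
The bracket exceeds one for all $\beta_H<\beta_C$. With the same dimension, baths, and largest quantum of energy, switching therefore exceeds the autonomous limit by a factor exponential in $d$.

\section{Conclusion}
\label{con}

We have found the exact range of the population of any set of levels under time-dependent Markovian contact with two baths. This gives the exact maximum charge of a sequential engine with any finite working substance. The maximum is approached by fragmented couplings applied in a nested order. For the qutrit it strictly exceeds the best charge of Ref.~\cite{Saha}, and for larger working substances it can greatly exceed the limits of time-independent machines.

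The results concern the charge per cycle and place no limit on the duration of a stroke. The nested schedule can be very long, and we have not optimized its power or its efficiency. The upper bounds assume the two conditions on the generators and a full reset in the cold stroke. They do not cover dissipators built from an interacting system--battery Hamiltonian, or cycles without a reset. Both occur among the three engines that Ref.~\cite{Saha} found to deliver less energy. The exact optimum with the battery attached, beyond the leading exponent for ladders, remains open.

\appendix
\section{Proof of Lemma~\ref{sep}}
\label{A1}

At step $k\ge1$, abbreviate $u=u_{k-1}$, $v=v_{k-1}$, $x=x_k$, $y=y_k$, and let $\tau_k=(v+y)/(u+x)$. Equation~\eqref{rec} can be written as
\begin{equation}
v_k=\frac{vx}{u+x},\qquad \tau_ku_k=\frac{uy}{u+x}.
\label{ident}
\end{equation}
Subtracting these gives
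\begin{equation}
v_k-\tau_ku_k=\frac{vx-uy}{u+x}=v-\tau_ku .
\label{cons}
\end{equation}

\emph{Step 1: the numbers $\tau_k$ do not decrease.}
Every level $j\ne0$ satisfies $1+y_j\ge\tau(1+x_j)$. For a deep level this is the definition of $\tau$. For a shallow level it reads $1-b_j\ge\tau(1-a_j)$, which holds because $b_j\le a_j\le1$ and $\tau\le1$. Thus level $1$ also minimizes~\eqref{index}, with $\tau_1=\tau$.

For every $j>k$, Eq.~\eqref{cons} and the minimality of level $k$ now give
\begin{equation}
v_k+y_j-\tau_k(u_k+x_j)=v+y_j-\tau_k(u+x_j)\ge0 .
\end{equation}
Hence $\tau_{k+1}\ge\tau_k$.

\emph{Step 2: two monotone sequences.}
Fix $\A$ and the corresponding $z_l$ and $N_l$. Give level $0$ the weight $1$, and level $l\ge1$ the weight $z_lN_{l-1}$. Among the levels $0,\dots,k$, let $P_k$ be the total weight inside $\A$ and $Q_k$ the total weight outside it. Then $P_k+Q_k=N_k$. Define
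\begin{equation}
R_k=v_{k-1}P_{k-1}+\tau_ku_{k-1}Q_{k-1}.
\end{equation}

Write $P=P_{k-1}$ and $Q=Q_{k-1}$. If $k\in\A$, step $k$ adds $u(P+Q)/x$ to $P$. Otherwise it adds $v(P+Q)/y$ to $Q$. In both cases, Eq.~\eqref{ident} yields
\begin{equation}
v_kP_k+\tau_ku_kQ_k=\frac{vxP+uyQ+uv(P+Q)}{u+x}=vP+\tau_kuQ=R_k .
\end{equation}
Compare this with $R_{k+1}=v_kP_k+\tau_{k+1}u_kQ_k$. By Step 1, $R_{k+1}\ge R_k$ and $R_{k+1}/\tau_{k+1}\le R_k/\tau_k$. Therefore
\begin{equation}
R_k\ge R_1,\qquad \frac{R_k}{\tau_k}\le\frac{R_1}{\tau},
\label{mono}
\end{equation}
where $R_1=1$ if $0\in\A$, and $R_1=\tau$ otherwise.

\emph{Step 3: the increments of $m$.}
Let $\chi_l$ be $1$ for $l\in\A$ and $0$ otherwise. The fractions $\phi_l=P_l/N_l$ obey
\begin{equation}
\phi_0=\chi_0,\qquad \phi_l=\frac{\phi_{l-1}+\chi_lz_l}{1+z_l},\qquad \phi_{d-1}=m(\A).
\end{equation}
If the later $\chi_l$ are held fixed, a change in $\phi_k$ reaches $\phi_{d-1}$ multiplied by $N_k/N_{d-1}$. Changing $\chi_0$ from $0$ to $1$ changes $\phi_0$ by $1$. For $k\ge1$, changing $\chi_k$ from $0$ to $1$ changes $\phi_k$ by
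\begin{equation}
\frac{\phi_{k-1}+z_k^-}{1+z_k^-}-\frac{\phi_{k-1}}{1+z_k^+}
=\frac{(1-\phi_{k-1})\,u}{u+x}+\frac{\phi_{k-1}\,v}{v+y}
=\frac{R_k}{N_{k-1}(v+y)} .
\end{equation}
Put $w_k=N_{d-1}\,\partial_km$. Then $w_0=1$, and for $k\ge1$,
\begin{equation}
w_k=\frac{(1+z_k)R_k}{v+y}=
\begin{cases}
R_k/(\tau_kx_k),&k\in\A,\\
R_k/y_k,&k\notin\A .
\end{cases}
\label{w}
\end{equation}

\emph{Step 4: separation.}
Equation~\eqref{xy} says that $x_k=\max(a_k,b_k/\tau)$ and $y_k=\min(b_k,\tau a_k)$. Combining this with Eqs.~\eqref{mono} and~\eqref{w}, we find, for nonzero $i\in\A$ and $j\notin\A$,
\begin{equation}
a_iw_i\le\frac{R_1}{\tau}\le a_jw_j,\qquad b_iw_i\le R_1\le b_jw_j .
\end{equation}
Level $0$ obeys the same inequalities. Indeed $a_0w_0=b_0w_0=1$, and the two thresholds are $1/\tau$ and $1$ if $0\in\A$, and $1$ and $\tau$ if $0\notin\A$. Since $\gamma_k^H\propto1/a_k$ and $\gamma_k^C\propto1/b_k$, the lemma follows. \hfill$\square$

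\section{Proof of Theorem~\ref{lad}}
\label{A2}

Number the levels downward from the top, so that $a_k=a^k$ and $b_k=b^k$. Apply the first two rows of the construction in Sec.~\ref{attain} in this order. The recursion becomes Eq.~\eqref{ladrec}. The ground level comes last and receives the population $z/(1+z)$, where $z=\bar u_{d-2}/a^{d-1}$. This proves the inequality~\eqref{ladexact}.

\emph{The case of equality.}
Let $\lambda_0=b(1-b)/[a(1-a)]$. For $\lambda\ge\lambda_0$, the sequence $b^j-\lambda a^j$ is nondecreasing in $j\ge1$, because its increments are $\lambda a^j(1-a)-b^j(1-b)\ge0$. Moreover,
\begin{equation}
a(1-a)(1+b)-b(1-b)(1+a)=(a-b)\,[\,2-(1+a)(1+b)\,].
\end{equation}
If $(1+a)(1+b)\le2$, it follows that $(1+b)/(1+a)\ge\lambda_0$. The minimum in Eq.~\eqref{xy} is then $\tau=(1+b)/(1+a)$. Every level is deep, since $(b/a)^j\le b/a\le\tau$.

At a later step, $\tau_k\ge\tau\ge\lambda_0$. The expression $v_{k-1}+b^j-\tau_k(u_{k-1}+a^j)$ is therefore nondecreasing in $j$. Its minimum over the unlabelled levels is zero, so it vanishes at the highest unlabelled level. The downward order thus obeys the rule~\eqref{index}, and Theorem~\ref{main} gives equality.

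\emph{Large $d$.}
We return to arbitrary $0<b<a<1$. By induction, $\bar u_k\le\bar v_k$. Hence
\begin{equation}
\frac1{\bar v_k}=\frac1{\bar v_{k-1}}+a^{-k}\,\frac{\bar u_{k-1}}{\bar v_{k-1}}\le\frac1{\bar v_{k-1}}+a^{-k},
\end{equation}
and so $\bar v_{k-1}\ge a^k/k$. Inserting this into Eq.~\eqref{ladrec} gives
\begin{equation}
\bar u_k\le k!\,(b/a)^{k(k+1)/2}.
\end{equation}
The series $\sum_k\bar u_{k-1}a^{-k}$ therefore converges. Thus $\bar v_k$ decreases to a limit $\bar v_\infty>0$ that depends only on $a$ and $b$.

Using Eq.~\eqref{ladrec} once more, $\bar u_k\le\bar u_{k-1}b^k/\bar v_\infty$. By Eq.~\eqref{ladexact},
\begin{equation}
\frac1{\varepsilon_d}\ge a^{d-1}\,\bar v_\infty^{\,d-2}\,b^{-(d-1)(d-2)/2}.
\end{equation}
This is the lower bound in Eq.~\eqref{asym}. A heat stroke followed by a work stroke is a schedule for $SB$, so Eq.~\eqref{upper} supplies the matching upper bound. \hfill$\square$

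\begin{thebibliography}{99}
\bibitem{SSD} H. E. D. Scovil and E. O. Schulz-DuBois, Three-level masers as heat engines, Phys. Rev. Lett. \textbf{2}, 262 (1959).
\bibitem{Saha} D. Saha, A. Bhattacharyya, K. Sen, and U. Sen, Harnessing energy extracted from heat engines to charge quantum batteries, arXiv:2309.15634.
\bibitem{LMH} M. {\L}obejko, P. Mazurek, and M. Horodecki, Thermodynamics of minimal coupling quantum heat engines, Quantum \textbf{4}, 375 (2020).
\bibitem{BD} T. Biswas and C. Datta, Optimal performance of a three stroke heat engine in the microscopic regime, arXiv:2404.13461.
\bibitem{Singh} D. Singh, D. Saha, and U. Sen, Towards minimal conditions for ergotropy injection in open quantum systems, arXiv:2609.04457.
\bibitem{MN} C. Maes and K. Neto\v{c}n\'y, Heat bounds and the blowtorch theorem, Ann. Henri Poincar\'e \textbf{14}, 1193 (2013).
\bibitem{Silva} R. Silva, G. Manzano, P. Skrzypczyk, and N. Brunner, Performance of autonomous quantum thermal machines: Hilbert space dimension as a thermodynamical resource, Phys. Rev. E \textbf{94}, 032120 (2016).
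\bibitem{LK} M. Lostaglio and K. Korzekwa, Continuous thermomajorization and a complete set of laws for Markovian thermal processes, Phys. Rev. A \textbf{106}, 012426 (2022).
\bibitem{Meroi} F. Meroi, C. Massri, M. Losada, G. Bellomo, and G. M. Bosyk, Population capacity and the geometry of thermomajorization, arXiv:2610.35433.
\bibitem{WPK} H. Wojew\'odka-\'Sci\c{a}\.zko, Z. Pucha{\l}a, and K. Korzekwa, Resource engines, arXiv:2304.09559.
\bibitem{CB} J. Czartowski and R. Bistro\'n, A study in thermal: Advantage framework for resource engines, arXiv:2507.05699.
\bibitem{Recall} J. Czartowski, A. de Oliveira Junior, and K. Korzekwa, Thermal recall: Memory-assisted Markovian thermal processes, arXiv:2303.12840.
\bibitem{Tsi} J. N. Tsitsiklis, A short proof of the Gittins index theorem, Ann. Appl. Probab. \textbf{4}, 194 (1994).
\bibitem{Davies} E. B. Davies, Markovian master equations, Commun. Math. Phys. \textbf{39}, 91 (1974).
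\bibitem{Danskin} J. M. Danskin, The theory of max-min, with applications, SIAM J. Appl. Math. \textbf{14}, 641 (1966).
\bibitem{Clivaz} F. Clivaz, R. Silva, G. Haack, J. B. Brask, N. Brunner, and M. Huber, Unifying paradigms of quantum refrigeration: A universal and attainable bound on cooling, Phys. Rev. Lett. \textbf{123}, 170605 (2019).
\end{thebibliography}
\end{document}
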